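\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}

\title[Makanin--Razborov diagrams over free products]{A Short Construction of Makanin--Razborov Diagrams over Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Casals-Ruiz and Kazachkov that the homomorphisms from a finitely generated group to an equationally Noetherian free product $G$ are described by a finite Makanin--Razborov diagram, which is computable if the universal Horn theory of $G$ is decidable. We compress a solution by Je\.z's method and then undo the compression on a presentation complex, whose size stays bounded. The automorphisms of the diagram come from cycles in a finite graph of presentations.
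\end{abstract}

\maketitle

This paper concerns the set $\Hom(H,G)$, where $H$ is finitely generated and $G=G_1*G_2$, that is, the solution set of a system of equations over a free product. For a free group $G$ this set was described by Razborov \cite{Raz}, who built on Makanin's algorithm \cite{Mak}; see also \cite{KM,Sela}. The description is a finite tree of epimorphisms with a group of automorphisms at each vertex. Casals-Ruiz and Kazachkov \cite{CK} extended it to equationally Noetherian free products. At the same time Jaligot and Sela \cite{JS} treated homomorphisms from finitely presented groups to arbitrary free products.

The proofs known to us follow one of two routes. The first, taken in \cite{CK}, classifies the infinite branches of Makanin's process and shows that minimal solutions cannot travel far along them. The second, taken in \cite{Sela,JS,WR}, passes to actions on real trees and relies on the Rips machine, JSJ decompositions and the shortening argument. Je\.z's recompression \cite{Jez} is much simpler than either, and it also encodes all solutions over a free group in a finite graph \cite{DJP,CDE}. However, the edges of that graph carry substitutions on letters of the target, and not epimorphisms of coordinate groups.

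We show that recompression, run backwards, does produce epimorphisms. This gives an elementary proof of the main theorem of \cite{CK}.

\begin{mainthm}
Let $G=G_1*G_2$ be equationally Noetherian, and let $H$ be a finitely generated group or a finitely generated $G$-group. In the second case all homomorphisms are $G$-homomorphisms. There is a finite tree, oriented away from its root, with the following properties.
\begin{enumerate}
\item The root carries $H$. Every other vertex $v$ carries the coordinate group $C_v$ of a generalised equation and a finitely generated group $A_v$ of automorphisms of $C_v$.
\item The edges leaving the root carry homomorphisms. All other edges carry proper epimorphisms.
\item At a leaf $w$, the group $C_w$ is the coordinate group of a system $S_1(Y_1)\cup S_2(Y_2)$ in variables $X\sqcup Y_1\sqcup Y_2$, where the coefficients of $S_i$ lie in $G_i$. A \emph{specialisation} $C_w\to G$ sends $X$ to arbitrary elements of $G$, and $Y_i$ to a solution of $S_i$ in $G_i$.
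\item The homomorphisms $H\to G$ are exactly the compositions
$$
H\to C_{v_1}\xrightarrow{\alpha_1}C_{v_1}\to C_{v_2}\xrightarrow{\alpha_2}\cdots\to C_{v_k}\xrightarrow{\alpha_k}C_{v_k}\to G
$$
along paths from the root to a leaf, where $\alpha_j\in A_{v_j}$ and the last map is a specialisation.
\end{enumerate}
If the universal Horn theory of $G$ is decidable, such a tree can be computed from a finite presentation of $H$.

There is also such a tree in which every leaf group $C_w$ is the free product $F(X)*{G_1}_{R(S_1)}*{G_2}_{R(S_2)}$.
\end{mainthm}

The last assertion needs a comment. The leaves computed in \cite{CK} are those of (3), and they are identified there with the displayed free product. (For $G$-groups this product contains $G$, which \cite{CK} writes as a further factor.) The two groups can differ, because a free product of residually $G$ groups need not be residually $G$; for example, $(F_2\times\Z)*\Z$ is not residually free. We make them equal by passing to irreducible components over the factors. Our algorithm, like that of \cite{CK}, stops before this refinement. We do not treat the second theorem of \cite{CK}, on NTQ systems.

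The heart of the proof is Proposition \ref{prop:main}. It says that every solution can be carried to a system as in (3) by Tietze transformations and by imposing relations that it satisfies, using only presentations of computably bounded size. There are finitely many such presentations, and the Hopf property turns the cycles among them into automorphisms. No minimal solutions, exponents of periodicity or real trees are needed.

Several ingredients are borrowed. Section \ref{sec:process}, including its counting argument, is a version of Je\.z's method \cite{Jez} arranged to respect inversion. Lemma \ref{lem:fold} is Stallings folding \cite{Sta}. Lemma \ref{lem:per} replaces the periodic structures of \cite{Raz,CK}, from which we take the idea of making cycles commute and splitting off the short ones. That a repeated state gives an automorphism is also Razborov's idea, used by him in the linear and quadratic cases. To our knowledge, the passage from recompression to bounded presentations in Section \ref{sec:models} is new.

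\section{Preliminaries}

\subsection{Free products and coordinate groups}
Elements of $G$ are written as reduced words, whose \emph{letters} are non-trivial elements of the factors. We write $u\doteq v_1\cdots v_k$ if the concatenation of the $v_j$ is the reduced word $u$. We use the normal form theorem and the fact that an element of finite order is conjugate into a factor \cite[Chapter IV.1]{LS}.

Groups and $G$-groups are treated together. For $G$-groups, equations may have coefficients, the free group $F(Z)$ is replaced by $G*F(Z)$, and homomorphisms fix $G$. The \emph{radical} $R(S)$ of a system $S$ in finitely many variables $Z$ consists of the words that vanish on all its solutions in $G$. The \emph{coordinate group} is $G_{R(S)}=F(Z)/R(S)$, see \cite{BMR}. The group $G$ is \emph{equationally Noetherian} if every such system is equivalent to a finite subsystem. Ascending chains of radicals then stabilise.

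For finite $S$, the statement $w\in R(S)$ is a quasi-identity. The universal Horn theory of $G$ is decidable if these statements can be decided. One can then also decide whether $S$ has a solution, by testing a non-trivial coefficient.

\begin{lem}\label{lem:hopf}
If $G$ is equationally Noetherian, every surjective endomorphism $\theta$ of a coordinate group is injective.
\end{lem}
\begin{proof}
The preimages in $F(Z)$ of the groups $\ker\theta^k$ form an ascending chain of radicals. So $\ker\theta^k=\ker\theta^{k+1}$ for some $k$, and surjectivity gives $\ker\theta=1$.
\end{proof}

\begin{rem}\label{rem:ge}
A generalised equation in the sense of \cite{CK} has an ordered list of variables. It consists of equations between products of consecutive variables, coefficient equations $h=c$, triangular factor equations, and constraints that are ignored in forming its coordinate group.

Every finite system has the coordinate group of a generalised equation. Indeed, after adding variables, every equation has the form $xy=z$ or $x=c$, with $c$ a letter; the identity and inverses are defined by $ee=e$ and $xx'=e$. Replace $xy=z$ by $h=x$, $h'=y$, $hh'=z$, where $h,h'$ are new consecutive variables, and replace $x=c$ by $h=x$, $h=c$. For a system as in (3), triangulation already gives a generalised equation with only factor and coefficient equations. So we may work with arbitrary finite systems.
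\end{rem}

\subsection{Labelled complexes}
A \emph{complex} is a finite graph with a finite list of closed paths, its \emph{relators}, taken up to cyclic permutation and inversion. We write $p=q$ for the relator $pq^{-1}$. A \emph{loop} is an edge $e$ with equal ends, and its \emph{square} is the relator $ee$. The \emph{size} of a complex is the number of vertices, edges and relators plus the total length of the relators. Except in Section \ref{sec:per}, complexes are connected and have a base vertex $o$.

A \emph{labelling} in a group assigns elements to the oriented edges, with inverse elements on opposite edges, so that every relator has label $1$. It defines a homomorphism on $\pi_1$. We allow the following \emph{moves} on labelled complexes.
\begin{itemize}
\item[(M1)] Subdivide an edge, factoring its label in any way.
\item[(M2)] Add an edge $e$ with a relator $e=p$. Conversely, given a relator $e=p$ in which $p$ avoids $e$, \emph{eliminate} $e$ by substituting $p$ for it.
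\item[(M3)] Delete a vertex $v\ne o$ of valence one with its edge, if that edge occurs in no relator.
\item[(M4)] \emph{Pinch} a path with label $1$: identify its ends and make it a relator.
\item[(M5)] Delete a relator that follows from the others.
\end{itemize}
Every move induces an epimorphism on $\pi_1$ that is compatible with the labellings. Pinching a closed path adds a relation. Every other move induces an isomorphism with an explicit inverse. In particular, pinching a path with distinct ends creates one generator, which the new relator eliminates.

By (M4) and (M5) we may exchange the relators for an equivalent list. We also use four combinations of moves.
\begin{itemize}
\item To \emph{contract} an edge with label $1$, pinch it and eliminate it.
\item To \emph{replace} an edge $e$ by $peq$, where $p$ and $q$ avoid $e$, add an edge $e'=peq$ and eliminate $e$.
\item To \emph{fold} distinct edges $e,e'$ with the same origin and label, pinch $e^{-1}e'$ and eliminate $e'$.
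\item To \emph{cut} a relator $p_1p_2=q_1q_2$ in which $p_1$ and $q_1$ have the same label, pinch $q_1^{-1}p_1$, pinch $q_2^{-1}p_2$, and delete the old relator.
\end{itemize}

\section{Reducing systems of equations over $G$ to word equations}\label{sec:word}

Until Section \ref{sec:tree}, we fix a finite presentation of $H$ and a homomorphism $f\colon H\to G$. After adding generators, we may assume that every generator occurs in a relation, and that every relation has the form $xyz=1$ or $x=c$. Here $x,y,z$ are generators or their inverses, and $c$ is a letter.

Performing the cancellation in $f(x)f(y)=f(z)^{-1}$ gives
$$
f(x)\doteq p^{-1}t_1q,\qquad f(y)\doteq q^{-1}t_2r,\qquad f(z)\doteq r^{-1}t_3p,
$$
where $t_1,t_2,t_3$ are either all absent or are letters of one factor with $t_1t_2t_3=1$. For each relation $xyz=1$, regard $p,q,r$ and the $t_j$ as new variables. We obtain three \emph{word equations}, such as $x=p^{-1}t_1q$, and possibly the \emph{factor equation} $t_1t_2t_3=1$. Replace a relation $x=c$ by the word equation $x=t$ and the factor equation $t=c$. The word and factor equations together imply the relations of $H$.

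The variables $t_j$ and $t$ are \emph{short}, and all others are \emph{long}. We extend $f$ to the new variables, so that short variables have single letters as values. The sides of the word equations are called \emph{rows}. Each row contains at most one short variable, and its value is reduced as written.

Let $n$ be twelve times the number of relations. The rows have total length at most $n$ as words in the variables. A quantity is \emph{bounded} if it does not exceed a computable function of $n$, independent of $f$. A \emph{bounded passage} is a finite sequence of moves in which all complexes have bounded size. Neither the number of moves nor the labels are required to be bounded.

\section{The process}\label{sec:process}

We cut the values of the rows into longer and longer blocks. The aim is that, at each stage, all occurrences of a variable are cut in the same way, apart from boundedly many blocks.

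Write out the value of every row. A \emph{position} is a point between two of its letters, or one of its ends. At \emph{level} $0$ every position is a \emph{mark}. The subwords between consecutive marks are the \emph{blocks}. An inner mark between blocks $a$ and $b$ has the \emph{colour}
$$
\{(a,b),\ (b^{-1},a^{-1})\}.
$$
To pass from level $i$ to level $i+1$, choose a colour that occurs and erase all marks of that colour simultaneously. The ends of the rows are never erased. The process stops at a level $m$ with no inner marks.

\begin{lem}\label{lem:same}
Suppose that two segments of rows have marks of level $i$ at both ends, and read the same word or mutually inverse words. Then their marks of each level $j\le i$ correspond.
\end{lem}
\begin{proof}
Use induction on $j$. The colour of a mark strictly inside a segment is determined by blocks of that segment, and is unchanged by inversion.
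\end{proof}

Let $x$ be a long variable. A position in $f(x)$ is \emph{common} at level $i$ if it is a mark in every occurrence of $x^{\pm1}$. If there is such a position, then $x$ is \emph{alive}, and its \emph{core} is the segment from the first to the last common position. Otherwise $x$ is \emph{dead}. Short variables are dead by definition. By Lemma \ref{lem:same}, every mark in a core is common. A mark strictly inside a core has the same colour in all occurrences.

The \emph{gaps} of a row are the closed segments before, between and after its cores. Cores and gaps may be points, and a row without cores is one gap. There are at most $2n$ gaps. An inner mark is \emph{exposed} if it lies in a gap.

\begin{lem}\label{lem:count}
The colours can be chosen so that at most $4n^2+2n$ marks are exposed at each level. The gaps then contain at most $4n^2+3n$ blocks in total.
\end{lem}
\begin{proof}
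At level $0$ the exposed marks separate consecutive variables, so there are at most $n$ of them. A surviving mark that was strictly inside a core is still common. It therefore becomes exposed only if it is an end of the new core. So each step exposes at most $2n$ new marks.

Call a colour \emph{critical} if it is the colour of an end of a core in some occurrence. At most $2n$ colours are critical. Erasing a non-critical colour leaves the cores unchanged and exposes nothing.

If at most $4n^2$ marks are exposed, choose any colour. Otherwise, either some exposed mark has a non-critical colour, or more than $2n$ exposed marks share one colour. Erasing that colour lowers the number of exposed marks. Finally, every block of a gap ends at an exposed mark or at the end of a row.
\end{proof}

Fix such a choice of colours. Cores can only shrink. The \emph{pieces} of the step from $i$ to $i+1$ are the non-degenerate segments that a core loses: at most one at each end, or the whole core if the variable dies.

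\begin{lem}\label{lem:pieces}
Suppose that the step from $i$ to $i+1$ erases the colour of $(a,b)$. Every piece, and every newly merged block, is a product of level $i$ blocks from $\{a,b\}^{\pm1}$. It has at most three factors, unless $a=b$ or $a^2=b^2=1$.
\end{lem}
\begin{proof}
A level $i$ block in a piece has an end that ceases to be common. This end is erased in some occurrence, so the block lies in $\{a,b\}^{\pm1}$. Likewise, every mark strictly inside a piece has the erased colour. Both statements are clear for a merged block.

Thus each pair of consecutive factors is $(a,b)$ or $(b^{-1},a^{-1})$. Two successive pairs of the same kind force $a=b$. Three successive pairs of alternating kinds force $a=a^{-1}$ and $b=b^{-1}$.
\end{proof}

\section{Folding and periodicity}\label{sec:per}

Undoing one step of the process will create relators written in two blocks $a$ and $b$. In this section we show how to remove them.

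Let $D$ be a free product of one or two cyclic groups, each of order $2$ or $\infty$. Length in $D$ refers to the \emph{standard generators}, namely the generators of the factors and their inverses. Let $\Lambda$ be a $D$-labelled complex of bounded size, not necessarily connected. Let $\Lambda_0$ be a subgraph that contains all vertices and whose edges are labelled by standard generators.

A passage is \emph{relative} if it deletes no vertex and affects the edges of $\Lambda_0$ only by identifying vertices and by folding. An edge outside $\Lambda_0$ is \emph{idle} if it occurs in no relator, except possibly its own square.

\begin{lem}\label{lem:fold}
If the labels of all non-idle edges have bounded length, there is a bounded relative passage from $\Lambda$ to a complex whose only relators are squares of loops.
\end{lem}
\begin{proof}
Leave the idle edges alone. Among the others, contract those with label $1$ and subdivide the rest into standard generators. Fold for as long as possible; each fold lowers the number of edges. Then add the square of every loop whose label has order $2$.

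A non-empty closed path in the folded graph with label $1$ has consecutive edges $e,e'$ with mutually inverse labels. Since $e^{-1}$ and $e'$ cannot be folded, either $e'=e^{-1}$, or $e'=e$ is a loop whose square is a relator. Remove $ee'$ and continue. Thus all relators follow from the squares, and the others can be deleted.
\end{proof}

\begin{lem}\label{lem:per}
If $D$ is infinite cyclic or infinite dihedral, the conclusion of Lemma \ref{lem:fold} holds with no assumption on the labels.
\end{lem}
\begin{proof}
We may treat the components separately, so let $\Lambda$ be connected. It suffices to reach the hypothesis of Lemma \ref{lem:fold}.

Call a path \emph{odd} if its label is a reflection, and \emph{even} if its label is a translation. If $D=\Z$, all paths are even. We use two facts about $D$. A conjugate of a translation is that translation or its inverse. If $y$ conjugates one reflection of bounded length to another, then $y$ has bounded length.

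\smallskip
\emph{Step 1: a standard presentation.} Let $\Lambda_1,\Lambda_2,\dots$ be the components of $\Lambda_0$, with base vertices $v_1,v_2,\dots$. If $\Lambda_j$ contains an odd closed path, choose one, $\rho_j$, based at $v_j$. Number the components so that $\rho_1$ exists if any $\rho_j$ does. If $\Lambda$ contains an odd closed path, choose one, $\rho$, based at $v_1$, and take $\rho=\rho_1$ when possible. Choose paths $s_j$ from $v_1$ to $v_j$, with $s_1$ empty.

Form a quotient $Q$ of $\pi_1(\Lambda,v_1)$ as follows. Make the even subgroup abelian. If $\rho$ exists, impose $\rho^2=1$ and $\rho g\rho^{-1}=g^{-1}$ for all even $g$. Then kill the torsion of the even subgroup. The labelling factors through $Q$. Moreover, $Q=E$ or $Q=E\rtimes\langle\rho\rangle$, where $E$ is free abelian of finite rank.

Let $B$ be the smallest direct summand of $E$ containing all $s_j\delta s_j^{-1}$, where $\delta$ is an even closed path in $\Lambda_j$ at $v_j$. Choose a basis $g_1,\dots,g_p$ of $B$, and extend it by $h_1,\dots,h_q$ to a basis of $E$.

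All these choices can be computed from $\Lambda$, $\Lambda_0$ and the parities of the edges, without knowing the labels. Hence all paths involved are bounded. The labels of the $g_i$ also have bounded length, since a non-zero power of $g_i$ is a bounded product of elements $s_j\delta s_j^{-1}$ with $\delta$ bounded.

Add edges for the $g_i$, the $h_i$, $\rho$ and the $s_j$ with $j>1$, under the same names. Add the following relators, which hold in $Q$:
\begin{itemize}
\item[(R1)] the basis elements commute and, if $\rho$ exists, $\rho^2=1$ and $\rho$ inverts them;
\item[(R2)] $s_j\delta s_j^{-1}=$ a word in the $g_i$, for $\delta$ in a finite generating set of the even subgroup of $\pi_1(\Lambda_j,v_j)$;
\item[(R3)] $s_j\rho_js_j^{-1}=\omega_j\rho$ whenever $\rho_j$ exists, where $\omega_j$ is a word in the basis and $\omega_1=1$.
\end{itemize}
The complex formed by $\Lambda_0$, the new edges and these relators has fundamental group $Q$. Indeed, (R1) presents $Q$, while (R2) and (R3) express the remaining generators. We may therefore equate each old edge outside $\Lambda_0$ with a bounded path in this complex and eliminate it. All relators other than (R1)--(R3) are then redundant, and we delete them.

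\smallskip
\emph{Step 2: Euclid's algorithm.} For a basis element $g$, consider the replacements
$$
\text{(i) } h_i\text{ by }h_ig^{\pm1}\ \ (g\ne h_i),\qquad
\text{(ii) } s_j\text{ by }g^{\pm1}s_j\ \ (j>1),\qquad
\text{(iii) } \rho\text{ by }g^{\pm1}\rho .
$$
We use (iii) only when there are no relators (R3). After any replacement, the relators can be restored to the form (R1)--(R3), with only the $\omega_j$ changed. Replacement (ii) multiplies $\omega_j$ by $g^{\pm2}$. We use it at the outset, and after each replacement (i), to keep all exponents in the $\omega_j$ equal to $0$ or $1$. The size then stays bounded, however many replacements are made.

Run Euclid's algorithm with (i) until $h_2,\dots,h_q$ have label $1$, and contract them. Write $h=h_1$, if it exists. There are two cases.

\smallskip
\emph{Case 1: some $g=g_i$ has a non-trivial label.} This label generates a subgroup of bounded index in $D$. Using $g$, make the label of $h$ bounded by (i). Make the label of $s_j$ bounded by (ii), for each $j$ such that $\rho_j$ does not exist. The label of $\rho$ is bounded by (R3) if $\rho_1$ exists, and can be made bounded by (iii) otherwise. By (R3), each remaining $s_j$ conjugates one bounded reflection to another. So all labels now have bounded length.

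\smallskip
\emph{Case 2: all $g_i$ have label $1$.} Contract them. The relators (R2) now lie in $\Lambda_0$. If $\rho$ does not exist, all edges outside $\Lambda_0$ are idle and we are done.

Otherwise replace $h$, if it exists, by $\rho'=h\rho$. Then (R1) consists of the squares of $\rho$ and $\rho'$, and each relator (R3) has right side $\rho$ or $\rho'$. For each right side that occurs, use its relator of least index $k$ to eliminate it. Its square becomes $\rho_k^2$. For every other index $j$ with that right side, replace $s_j$ by $y_j=s_k^{-1}s_j$. The relator becomes $y_j\rho_jy_j^{-1}=\rho_k$, so the label of $y_j$ has bounded length. All other edges outside $\Lambda_0$ are idle.
\end{proof}

\section{From the process to bounded complexes}\label{sec:models}

We now run the process backwards. At each level, the relators will say that the two ways of reading a gap agree: by variables and by blocks. At level $0$ these relators say almost nothing.

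For $G$-groups, a complex may also carry \emph{coefficient equations} $t=c$, where $t$ is a loop at $o$ and $c$ is a coefficient of the presentation of $H$. Such a loop must have label $c$, and is never subdivided or removed. Let $\Pi(K)$ be $\pi_1(K,o)$ for groups, and the quotient of $G*\pi_1(K,o)$ by the coefficient equations for $G$-groups.

A complex is \emph{split} if it has one vertex, its loops are partitioned as $X\sqcup Y_1\sqcup Y_2$, and its relators and coefficient equations form systems $S_1(Y_1)$ and $S_2(Y_2)$ as in part (3) of the Main Theorem. The result of this section is the following.

\begin{prop}\label{prop:main}
One can compute $N$ from the presentation of $H$ so that, for every $f\colon H\to G$, there is a passage $K^0,\dots,K^l$ of $G$-labelled complexes of size at most $N$ with these properties.
\begin{enumerate}
\item There is a homomorphism $H\to\Pi(K^0)$ sending each generator $x$ to a closed path of length at most $3$ with label $f(x)$.
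\item The complex $K^l$ is split, and the labels of $Y_i$ lie in $G_i$.
\end{enumerate}
\end{prop}

\subsection{Models}
\begin{defn}
A \emph{model of level $i$} is a $G$-labelled complex of the following form.

For each dead variable $x$ there is a loop $x$ at $o$ with label $f(x)$. For each alive variable $x$ there are an edge $x^-$ starting at $o$ and an edge $x^+$ ending at $o$. Their labels are the parts of $f(x)$ before and after the core. These are the \emph{variable edges}. Each gap $\gamma$ is spelled by a path $u_\gamma$ of variable edges. For example, if $x,y$ are alive and $z$ is dead, the gaps of the row $xzy^{-1}$ are spelled by $x^-$, $x^+z(y^+)^{-1}$ and $(y^-)^{-1}$.

For each gap there is a relator $u_\gamma=w_\gamma$. The path $w_\gamma$ consists of non-variable edges, one for each block of $\gamma$ and labelled by that block. These are the \emph{block edges}; one edge may represent several blocks. The remaining edges are \emph{idle}. The only other relators are squares of non-variable loops, each listed at most once.

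A model is \emph{tidy} if every vertex other than $o$ meets a non-idle edge.
\end{defn}

A vertex $v\ne o$ that meets only idle edges can be removed. Choose an edge $e$ at $v$ that is not a loop. Slide all other edges at $v$ along $e$ by replacing them, and delete $e$ by (M3). Loops remain loops, and squares remain squares. So there is a bounded passage from any model of bounded size to a tidy one.

\begin{lem}\label{lem:tidy}
Tidy models whose fundamental group is generated by $3n$ elements have bounded size.
\end{lem}
\begin{proof}
By Lemma \ref{lem:count}, the number of non-idle edges and the total length of the gap relators are bounded. Hence the number $V$ of vertices is bounded. Squares have zero boundary modulo $2$, and there are at most $2n$ other relators. If there are $M$ edges, then
$$
3n\ \ge\ \dim H_1(K;\Z/2)\ \ge\ M-V+1-2n .
$$
So $M$ is bounded, and so is the number of squares.
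\end{proof}

\begin{lem}\label{lem:down}
There is a bounded passage from any model of level $i+1$ of bounded size to a model of level $i$.
\end{lem}
\begin{proof}
Let the erased colour be that of $(a,b)$.

\smallskip
\emph{Subdivision.} If the core of $x$ loses a piece on the left, subdivide $x^-$ into the new $x^-$ followed by a \emph{piece edge}. Do the same on the right. If $x$ is alive at level $i$ but dead at level $i+1$, subdivide the loop $x$ into $x^-$, a piece edge and $x^+$. Omit the piece edge if the core is a point.

Subdivide each block edge at the exposed marks of level $i$ lying inside the blocks that it represents. There are boundedly many such points. By Lemma \ref{lem:same}, they are marks of level $i$ in every block represented by that edge.

\smallskip
\emph{Cutting.} A gap $\gamma$ of level $i+1$ is a concatenation of gaps of level $i$ and occurrences of pieces. The division points are now vertices of both $u_\gamma$ and $w_\gamma$. Cut the relator $u_\gamma=w_\gamma$ at these points. We obtain the gap relators of level $i$. We also obtain one \emph{piece relator} for each occurrence of a piece, which equates the piece edge with a part of $w_\gamma$.

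\smallskip
\emph{Removing the extra relators.} Consider the piece edges, and the former block edges that are products of level $i$ blocks from $\{a,b\}^{\pm1}$. Let $\Lambda$ consist of these edges, as subdivided, together with the piece relators and any former squares of these edges. By Lemma \ref{lem:pieces}, the piece relators do lie in $\Lambda$, and no block edge outside $\Lambda$ was subdivided. Let $\Lambda_0$ consist of the vertices of $\Lambda$ and those of its edges that occur in the new gap relators.

Let $D$ be the abstract free product of cyclic groups on $a$ and $b$, or the cyclic group on $a$ if $a=b$. A generator has order $2$ if the block has order $2$ in $G$, and infinite order otherwise. The word $ab$ is reduced, so $b\ne a^{-1}$; in particular $D=\Z$ if $a=b$.

Reading the blocks of level $i$ lifts the labels of $\Lambda$ along the natural map $D\to G$, and this is a $D$-labelling. Indeed, the two sides of a piece relator read the same sequence of blocks. A block of order $2$ is its own inverse, so by Lemma \ref{lem:same} its sequence of level $i$ blocks is also its own inverse. The edges of $\Lambda_0$ are labelled by standard generators.

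By Lemma \ref{lem:pieces}, either all labels have length at most $3$, or $D$ is infinite cyclic or infinite dihedral. So Lemma \ref{lem:fold} or Lemma \ref{lem:per} applies. The relators outside $\Lambda$ use no edge of $\Lambda$ other than those of $\Lambda_0$. The relative passage can therefore be performed in the whole complex, and it preserves the form of these relators. It leaves only squares of loops in $\Lambda$, so the result is a model of level $i$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
At the last level $m$, each row is empty or is a single block. Take one vertex and the variable edges. Add one loop for each pair $\{c,c^{-1}\}$ of blocks, with its square as a relator if $c=c^{-1}$. Add the gap relators. This is a tidy model $K_m$ with at most $3n$ edges.

Send a dead variable $x$ to the loop $x$. Send an alive variable $x$ to $x^-cx^+$, where $c$ is the loop of its core, or is empty if the core is a point. By the gap relators, each row is sent to the loop of its value, or to $1$ if it is empty. Hence the word equations hold in $\pi_1(K_m)$.

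Now apply Lemma \ref{lem:down} and tidy, repeatedly, until level $0$ is reached. Moves induce epimorphisms, so Lemma \ref{lem:tidy} gives the same bound for all the tidy models. The bound for each step depends only on this one and on $n$. Thus the whole passage is bounded, regardless of $m$.

At level $0$, every long variable is its own core, so all edges $x^\pm$ have label $1$. Contract them. Each gap relator becomes empty or takes the form $t^{\pm1}=e$, where $t$ is a short variable and $e$ is a block edge. All non-idle edges are now loops at $o$ labelled by letters. Delete the empty relators, and remove the other vertices as above.

The loops of the short variables were never altered. We may therefore attach the factor equations to every complex of the passage. The relations of $H$ then hold in the group $\Pi$ of the first complex, which proves (1).

In the last complex, put each non-idle loop with label in $G_i$ into $Y_i$. Put the idle loops that occur in no relator into $X$. There remain boundedly many idle loops $z$ with a relator $z^2$. The label of such a loop is conjugate into some $G_i$. Attach to every complex of the passage an extra loop $y$ at $o$, labelled by a conjugating element. At the end, replace $z$ by $y^{-1}zy$; put this loop into $Y_i$, and put $y$ into $X$. The resulting complex satisfies (2). \qed

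\section{The solution tree and the main result}\label{sec:tree}

We now prove the Main Theorem. Since $G$ is equationally Noetherian, finitely many relations of $H$ have the same solutions in $G$ as all of them. They then have the same solutions in every coordinate group. So we may assume that $H$ is finitely presented. Let $N$ be given by Proposition \ref{prop:main}.

\subsection{The finite graph}
For an unlabelled complex $K$, let $C(K)$ be the coordinate group of a finite presentation of $\Pi(K)$. A $G$-labelling of $K$ induces a homomorphism $C(K)\to G$.

Let $\cG$ be the following finite directed graph. Its vertices are the unlabelled complexes of size at most $N$, with numbered cells, omitting those that admit no labelling. Its arrows are the moves between them, with two adjustments. In (M4) the condition on the label is dropped. In (M5) we may delete any relator whose deletion does not change $C(K)$. Every arrow $K\to K'$ induces an epimorphism $C(K)\to C(K')$, and every passage given by Proposition \ref{prop:main} is a directed path in $\cG$.

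Call an arrow \emph{invertible} if it induces an isomorphism. A \emph{cluster} is a connected component of the undirected graph formed by all vertices and the invertible arrows. Use a spanning tree of each cluster to identify its groups with a single group $C$. Its arrows then become automorphisms of $C$. Let $A$ be the group that they generate. It is finitely generated, and every path of invertible arrows in the cluster induces an element of $A$.

The other arrows induce proper epimorphisms between the groups of clusters. By Lemma \ref{lem:hopf}, they form no directed cycle of clusters.

\subsection{The tree}
A \emph{branch} consists of the following data:
\begin{itemize}
\item a homomorphism $H\to C(K)$, for a vertex $K$ of $\cG$, that sends the generators to closed paths of length at most $3$;
\item a directed path of clusters joined by non-invertible arrows, starting at the cluster of $K$;
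\item a split complex in the last cluster.
\end{itemize}
There are finitely many branches. Join them at a common root carrying $H$. Give each other vertex the groups $C$ and $A$ of its cluster, and present the group of each leaf by its split complex.

Part (1) of the theorem follows from Remark \ref{rem:ge}, and parts (2) and (3) hold by construction. Every composition in (4) is a homomorphism $H\to G$. Conversely, given $f$, take the passage of Proposition \ref{prop:main} and collect its consecutive invertible arrows into automorphisms. This writes $f$ as in (4), with the labelling of $K^l$ as the specialisation.

Suppose that the universal Horn theory of $G$ is decidable. The number $N$ is computable. The vertices of $\cG$, the arrows of type (M5) and the homomorphisms from $H$ are recognised by testing membership in radicals. An arrow can fail to be invertible only if it pinches a closed path, and it is invertible exactly when that path lies in the radical. The inverses of invertible arrows are explicit. So the tree, its maps and the generators of the groups $A_v$ can all be computed.

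\subsection{Free products at the leaves}
It remains to prove the last assertion. If a factor of $G$ is trivial, one leaf carrying the coordinate group of $H$ suffices.

Suppose that the factors are non-trivial and $G\not\cong\Z/2*\Z/2$. Then $G$ is acylindrically hyperbolic and has no non-trivial finite normal subgroup. By \cite[Corollary 1.7]{HO}, such a group is \emph{mixed identity free}: every non-trivial element of $G*F(X)$ survives under some $G$-homomorphism to $G$.

Consider a leaf $w$. The factor $G_i$ is equationally Noetherian, so the solution set of $S_i$ in $G_i$ is a finite union of irreducible algebraic sets \cite{BMR}. Choose one component for each $i$, let $L_i$ be its coordinate group over $G_i$, and put $L=F(X)*L_1*L_2$. By irreducibility, any finitely many non-trivial elements of $L_i$ survive under a single homomorphism to $G_i$. By the normal form theorem, every non-trivial element of $L$ survives in $F(X)*G$, and hence in $G$.

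So $L$ is the coordinate group over $G$ of a system as in (3), which may be taken finite, and $L$ is a quotient of $C_w$. Every specialisation of $C_w$ factors through a specialisation of one of these finitely many groups $L$. Take one copy of the branch for each $L$. If $C_w\to L$ is proper, append it as a new edge, with the trivial group of automorphisms at its end. Otherwise relabel the leaf by $L$.

Finally, suppose that $G=\Z/2*\Z/2$. Here there is a direct substitute for Proposition \ref{prop:main}. Add to the presentation complex of $H$ two loops labelled by the generators of $G$, with their squares, and use them to write the coefficients. Take these loops as $\Lambda_0$, and take $D=G$. Case 1 of the proof of Lemma \ref{lem:per} makes all labels bounded. Every other edge can then be eliminated in favour of the two loops. Keeping only the branches that end in this complex gives a tree whose leaves all carry $G_1*G_2$. This completes the proof of the Main Theorem. \qed

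\end{document}
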